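\documentclass[10pt]{scrartcl}

\usepackage{amsmath, amssymb, amsthm, mathtools, fullpage}
\usepackage[neverdecrease]{paralist}
\usepackage[round]{natbib}

\newcommand*{\ppara}[1]{\noindent\textbf{\textsf{#1}}\,\,}
\newcommand*{\defeq}{\coloneqq}
\newcommand*{\dhh}{d_{\textup{H}}}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\UU}{\mathcal{U}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\EN}{\mathbb{E}_{\nu_N}}
\newcommand*{\TT}{\mathcal{T}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\muS}{\mu_N^{\textup{S}}}
\newcommand*{\muM}{\mu_N^{\textup{M}}}
\newcommand*{\ES}{\mathcal{E}^{\textup{S}}}
\newcommand*{\EM}{\mathcal{E}^{\textup{M}}}
\newcommand*{\CS}{C^{\textup{S}}}
\newcommand*{\CM}{C^{\textup{M}}}
\newcommand*{\norm}[1]{\Vert #1 \Vert}
\newcommand*{\bignorm}[1]{\bigl\Vert #1 \bigr\Vert}
\newcommand*{\abs}[1]{\vert #1 \vert}
\DeclareMathOperator{\sech}{sech}

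\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Hellinger bounds for random log-likelihoods in Bayesian inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\ppara{Abstract:}
Lie, Sullivan and Teckentrup bounded the Hellinger error of the sample and marginal posteriors of a random approximate log-likelihood by moments of the log-likelihood error, under several integrability hypotheses.
We determine exactly when bounds of this form hold.
No hypothesis on the approximate normalisation constant is needed.
For the sample posterior we find the full range of exponents and the optimal worst-case constant, exactly in one regime and up to a constant factor in the other.
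The marginal posterior admits a larger range of exponents.
There we give a necessary and sufficient condition on the exact log-likelihood, and evaluate the best constant of each problem up to factors that depend only on the exponents.
We also answer a question of the same authors by showing that Gaussian randomised misfits give convergent posteriors, with dimension-free bounds that are optimal in both the sample size and the evidence.

\smallskip
\ppara{Keywords:} Bayesian inverse problem, random likelihood, surrogate model, Hellinger distance, sharp constant, randomised misfit.

\smallskip
\ppara{2020 Mathematics Subject Classification:} 62F15, 60E15, 65C05, 65J22.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The likelihood of a Bayesian inverse problem (BIP) can seldom be evaluated exactly, and so the stability of the posterior under approximation is a basic part of the theory \citep{Stuart2010}.
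Many approximations in current use are random, among them Gaussian process emulators, random projections of the data, and probabilistic solvers for differential equations.
If the negative log-likelihood $\Phi$ is replaced by a random function $\Phi_N$, then the posterior $\mu$ can be approximated either by the random \emph{sample posterior} $\muS$ or by the deterministic \emph{marginal posterior} $\muM$, in which the likelihood is averaged before it is normalised.

Extending the analysis of Gaussian process emulators by \citet{ST2018}, \citet[Theorems~3.1 and~3.2]{LST2018} bounded the Hellinger errors of $\muM$ and $\muS$ by mixed $L^p$ norms of $\Phi-\Phi_N$; see also \citet{LST2019}.
Their hypotheses concern the negative tails of the potentials, the approximate normalisation constant $Z_N$, and, for $\muM$, the positive tail of one of the potentials.
The hypothesis on $Z_N$ prevented them from treating Gaussian random projections, and they asked whether the posterior converges in that case.

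Later work has taken several directions.
For deterministic non-negative potentials, \citet{Sprungk2020} proved a Hellinger bound by the $L^2$ error with a constant of order $1/\min\{Z,Z_N\}$, where $Z$ is the evidence.
\citet{CL2025} gave upper and lower bounds in which the evidence appears explicitly.
\citet{HSTZ2023} replaced the prior by the posterior in the error norms, while retaining a hypothesis on the approximate normalisation constant.
Other metrics are treated by \citet{HRS2020} and \citet{GHHH2023}.
To our knowledge, neither the optimal constants nor necessary conditions for the bounds of \citet{LST2018} have been identified.

This paper supplies both.
In the simplest case, that of non-negative potentials, our first theorem says that for every $2\le p\le\infty$, with no further hypothesis,
\begin{equation}
\label{eq:headline}
\max\Bigl\{\EN\bigl[\dhh(\mu,\muS)^2\bigr]^{1/2},\ \dhh(\mu,\muM)\Bigr\}
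\le \frac{Z^{-1/p}}{\sqrt8}\,\norm{\Phi-\Phi_N}_{L^p(\nu_N\otimes\mu_0)} ,
\end{equation}
where $\mu_0$ is the prior and $\nu_N$ governs the randomness of $\Phi_N$.
The constant is the best possible for each $p$ and each $Z\in(0,1)$, and the bound fails for $p<2$ with any constant.
The general results allow potentials that are unbounded below, and separate exponents for $\nu_N$ and $\mu_0$.
For every atomless prior, every $\Phi$ and every choice of exponents, they decide whether a Lipschitz bound holds for $\muS$ and whether one holds for $\muM$.

Section~\ref{sec:setup} fixes notation and Section~\ref{sec:general} contains the main theorems.
Section~\ref{sec:misfit} settles the question about Gaussian projections, and Section~\ref{sec:ode} records a consequence for probabilistic integrators.
Proofs are collected in the appendix.

\section{Setup and notation}
\label{sec:setup}

\subsection{Probability measures and norms}

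The Hellinger distance between probability measures $\mu$ and $\tilde\mu$ that have densities with respect to a measure $\lambda$ is given by
\[
\dhh(\mu,\tilde\mu)^2\defeq 1-\int\sqrt{\frac{\rd\mu}{\rd\lambda}\frac{\rd\tilde\mu}{\rd\lambda}}\,\rd\lambda .
\]
It is at most $1$, it does not increase on passing to marginals, and $\abs{\mu(A)-\tilde\mu(A)}\le\sqrt2\,\dhh(\mu,\tilde\mu)$ for every measurable $A$.

Let $(\UU,\mu_0)$ and $(\Omega,\nu_N)$ be probability spaces.
We write $\norm{\cdot}_q$ for the norm of $L^q(\mu_0)$ and, for measurable $F$ on $\Omega\times\UU$,
\[
\norm{F}_{p,q}\defeq\bignorm{\EN[\abs{F}^p]^{1/p}}_q ,
\]
with essential suprema for infinite exponents.
A prime denotes the H\"older conjugate exponent, $\wedge$ and $\vee$ denote minimum and maximum, $x_+\defeq x\vee0$, and $\log_+x\defeq(\log x)_+$.

\subsection{Exact and approximate posteriors}

The data are fixed throughout.
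Let $\Phi\colon\UU\to\R$ and $\Phi_N\colon\Omega\times\UU\to\R$ be measurable, and put
\[
L\defeq e^{-\Phi},\qquad L_N\defeq e^{-\Phi_N},\qquad \bar L_N\defeq\EN[L_N],\qquad \Delta\defeq\Phi-\Phi_N .
\]
With $Z\defeq\EE_{\mu_0}[L]$ and $Z_N\defeq\EE_{\mu_0}[L_N]$, the exact, sample and marginal posteriors are
\[
\frac{\rd\mu}{\rd\mu_0}=\frac{L}{Z},\qquad
\frac{\rd\muS}{\rd\mu_0}=\frac{L_N}{Z_N},\qquad
\frac{\rd\muM}{\rd\mu_0}=\frac{\bar L_N}{\EN[Z_N]} .
\]
The errors of interest are $\ES\defeq\EN[\dhh(\mu,\muS)^2]^{1/2}$ and $\EM\defeq\dhh(\mu,\muM)$.

Fix exponents $a,b,p,q\in[1,\infty]$ and a number $K<\infty$.
We call $\Phi_N$ \emph{admissible} if
\begin{equation}
\label{eq:admissible}
\norm{L\vee L_N}_{a,b}\le K .
\end{equation}
Up to a constant factor, this is the hypothesis on negative tails in \citet{LST2018}.
It implies that all three posteriors are well defined, $\muS$ almost surely.
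For non-negative potentials it holds with $a=b=\infty$ and $K=1$.
We measure the error in the potential by $\norm{\Delta}_{p,q}$, and set
\[
\alpha\defeq\frac{a'}{p},\qquad \beta\defeq\frac{b'}{q},\qquad \gamma\defeq\alpha\vee\beta,\qquad R\defeq\frac KZ\ge1 ,
\]
with the convention $\infty/\infty=0$.
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $a,b,p,q$.

\section{Sharp stability of Bayesian inverse problems with random likelihoods}
\label{sec:general}

The usual stability proofs estimate the change in the likelihood and the change in the normalisation constant separately.
The following inequality avoids the second estimate.
For a measure $\lambda\neq0$ and a real function $V$ with $e^{-V}\in L^1(\lambda)$, let $\lambda_V$ be the probability measure proportional to $e^{-V}\lambda$.

\begin{lemma}
\label{lem:sech}
Let $e^{-V},e^{-W}\in L^1(\lambda)$ and $\pi\defeq\lambda_{V\wedge W}$. Then
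\begin{align}
\label{eq:truncated}
\dhh(\lambda_V,\lambda_W)^2&\le\bignorm{1-e^{-\abs{V-W}/2}}_{L^2(\pi)}^2
=\frac{\int(e^{-V/2}-e^{-W/2})^2\,\rd\lambda}{\int e^{-(V\wedge W)}\,\rd\lambda},\\
\label{eq:sech}
\dhh(\lambda_V,\lambda_W)^2&\le1-\sech\bigl(\tfrac12\norm{V-W}_{L^2(\pi)}\bigr)\le\tfrac18\norm{V-W}_{L^2(\pi)}^2 .
\end{align}
\end{lemma}

Inequality \eqref{eq:truncated} is a variant of the classical estimate for the distance between normalised vectors \citep{DW1964}.
Bounds with hyperbolic functions are familiar for Hilbert's projective metric, which is a supremum norm of $V-W$ modulo constants; see e.g.\ \citet{RKW2011}.
The useful feature of \eqref{eq:sech} is that it involves only a mean square with respect to a \emph{probability} measure, so that Jensen's inequality can be applied before any power of $Z^{-1}$ appears.

\subsection{Random misfit models}

\begin{theorem}[Convergence of the sample and marginal posteriors]
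\label{thm:main}
Let $\Phi_N$ be admissible.
\begin{compactenum}[(a)]
\item If $\gamma\le\frac12$, then
\begin{equation}
\label{eq:main}
\ES\vee\EM\le\frac{R^{\gamma}}{\sqrt8}\,\norm{\Phi-\Phi_N}_{p,q}.
\end{equation}
\item If $\frac12<\gamma<\infty$, then $\ES\vee\EM\le R^{1/2}\bigl(\frac12\norm{\Phi-\Phi_N}_{p,q}\bigr)^{1/(2\gamma)}$.
\end{compactenum}
\end{theorem}

Theorem~3.2 of \citet{LST2018} concerns $\ES$ for $(a,b,p,q)=(q_1,q_2,2q_1',2q_2')$.
Its hypothesis~(a) implies \eqref{eq:admissible}, and hence its hypothesis~(b), which involves negative moments of $Z_N$, can be deleted.
Since $Z_N\max\{Z^{-3},Z_N^{-3}\}\ge Z^{-2}$, the constant stated there is at least $R^2$ when equality holds in \eqref{eq:admissible}, whereas the constant in \eqref{eq:main} is at most $\sqrt{R/8}$.
Higher moments of the error reduce the constant further.
In \eqref{eq:headline}, for instance, it is at most $e/\sqrt8$ once $p\ge\log(1/Z)$.

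To discuss optimality, let $\CS=\CS(\Phi,K)\in[0,\infty]$ be the least constant such that $\ES\le\CS\norm{\Delta}_{p,q}$ for all admissible $\Phi_N$, and define $\CM$ in the same way.
Lower bounds require that there be enough admissible perturbations.

\begin{assumption}
\label{ass:rich}
(i) The prior $\mu_0$ is atomless, and $(\Omega,\nu_N)$ is $[0,1)$ with Lebesgue measure.
(ii) $K\ge2\norm{L}_b$.
\end{assumption}

\begin{theorem}[Optimality]
\label{thm:optimal}
Suppose that Assumption~\ref{ass:rich}(i) holds, and in (a) and (b) also Assumption~\ref{ass:rich}(ii).
\begin{compactenum}[(a)]
\item If $\gamma>\frac12$, then $\CS=\infty$.
Indeed, for every $s>1/(2\gamma)$ there are admissible potentials with $\norm{\Delta}_{p,q}\to0$ and $\ES/\norm{\Delta}_{p,q}^s\to\infty$.
If $\beta>\frac12$, then also $\CM=\infty$.
\item If $b>1$, then $\CS\wedge\CM\ge R^\beta/\bigl(9\log(1+R^{b'})\bigr)$.
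\item Fix $R>1$, and let $C^*(R)$ be the supremum of $\CS(\Phi,RZ)$ over all $\Phi$ with $\norm{L}_b\le RZ<\infty$. Then
\[
C^*(R)=\frac{R^\gamma}{\sqrt8}\quad\text{if }\alpha\le\beta\le\tfrac12,
\qquad
C^*(R)\asymp\frac{R^\gamma}{\log R}\quad\text{if }\beta<\alpha\le\tfrac12\text{ and }R\ge2 .
\]
The same holds with $\CM$ in place of $\CS$.
\end{compactenum}
\end{theorem}

Thus $\CS$ is finite if and only if $p\ge2a'$ and $q\ge2b'$, whatever $\Phi$ may be.
If $\alpha\le\beta\le\frac12$, then part~(b) shows that the power $R^\gamma$ is attained up to a logarithm by \emph{every} problem.
This gives a rate for the growth of sensitivity with decreasing evidence that was studied by \citet{Sprungk2020} and \citet{CL2025}.

For the marginal posterior, the preceding theorems settle the case $\alpha\le\frac12$, in which $\CM<\infty$ if and only if $\beta\le\frac12$.
Averaging the likelihood makes larger values of $\alpha$ possible, at the price of a condition on the positive tail of $\Phi$.
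For $\alpha<\infty$ put
\[
\rho\defeq1-\frac2q-\frac{2\alpha}{b}.
\]
If $\frac12<\alpha\le1$ and $\rho\ge0$, then for a measurable $\Psi\colon\UU\to[1,\infty)$ with tail $m(t)\defeq\mu_0(\Psi\ge t)$ we define
\begin{equation}
\label{eq:T}
\TT(\Psi)\defeq
\begin{dcases}
\sup_{t\ge1}\ t^{-2}e^{(2\alpha-1)t}m(t)^\rho & \text{if }\rho>0,\ \alpha<1,\\
\sup_{t\ge1}\ t^{-2}\norm{e^{\Psi\wedge t}}_{1/\rho} & \text{if }\rho>0,\ \alpha=1,\ p>1,\\
\norm{\Psi^{-2}e^{\Psi}}_{1/\rho} & \text{if }\rho>0,\ \alpha=1,\ p=1,\\
\sup_{t\ge1,\ m(t)>0}\ \frac{e^{(2\alpha-1)t}}{\bigl(t+b^{-1}\log(1/m(t))\bigr)^2} & \text{if }\rho=0 .
\end{dcases}
\end{equation}

\begin{theorem}[Characterisation for the marginal posterior]
\label{thm:marginal}
Let $\alpha>\frac12$, and put
\[
\Psi\defeq1+\log_+\frac KL,\qquad \Psi_N\defeq1+\log_+\frac{K}{L\vee\bar L_N}.
\]
\begin{compactenum}[(a)]
\item If $\alpha\le1$ and $\rho\ge0$, then every admissible $\Phi_N$ satisfies $\TT(\Psi_N)\le2\TT(\Psi)$ and
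\[
\EM\lesssim\sqrt{R\,\TT(\Psi_N)}\ \norm{\Phi-\Phi_N}_{p,q}.
\]
\item Suppose that Assumption~\ref{ass:rich} holds.
If $\alpha\le1$ and $\rho\ge0$, then
\[
\CM\asymp\sqrt{R\,\TT(\Psi)} ,
\]
so that $\CM<\infty$ if and only if $\TT(\Psi)<\infty$.
In all other cases $\CM=\infty$.
\end{compactenum}
\end{theorem}

Theorem~3.1 of \citet{LST2018} has $(a,b,p,q)=(p_2,2p_1'p_3,p_2',2p_1'p_3')$, and its hypothesis~(b) gives \eqref{eq:admissible} with $K=C_2$.
If $p_2=1$, then $\gamma\le\frac12$ and Theorem~\ref{thm:main} applies.
Otherwise $\alpha=1$ and $\rho=1/p_1$, and either alternative in its hypothesis~(a) gives
\[
\TT(\Psi_N)\le\norm{e^{\Psi_N}}_{p_1}\le e(1+C_1C_2).
\]
Its hypothesis~(c), on $\EN[Z_N]$, is therefore unnecessary, and its condition $e^\Phi\in L^{p_1}(\mu_0)$ can be weakened to the exact one.

For $\frac12<\alpha<1$ and $\rho>0$ the exact condition is of weak type, namely
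\[
\mu_0(\Phi\ge t)^\rho=O\bigl(t^2e^{-(2\alpha-1)t}\bigr)\quad\text{as }t\to\infty,
\]
and its exponential rate tends to zero as $\alpha\downarrow\frac12$.
On the boundary $\rho=0$, the positive tail must decay doubly exponentially if $b<\infty$, and must vanish eventually if $b=\infty$.
For example, let $a=b=\infty$ and $q=2$.
Then $\CM$ is finite for every $\Phi$ if $p\ge2$, while for $1\le p<2$ it is finite precisely when $\Phi$ is essentially bounded.

\begin{remark}
The triple $(\mu_0,\Phi,\Phi_N)$ defines the same posteriors as $(\mu,0,\Phi_N-\Phi)$.
For the latter, $Z=1$ and $\Psi$ is constant.
Applying Theorems~\ref{thm:main} and~\ref{thm:marginal} to it gives the posterior-weighted bounds of \citet{HSTZ2023}, without their hypothesis on the normalisation constant.
\end{remark}

\subsection{Random forward models in quadratic potentials}

Let $y\in\R^J$, let $\Gamma$ be a positive-definite matrix, and let $G\colon\UU\to\R^J$ and $G_N\colon\Omega\times\UU\to\R^J$ be measurable. Consider
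\begin{equation}
\label{eq:quadratic}
\Phi=\tfrac12\abs{\Gamma^{-1/2}(y-G)}^2,\qquad \Phi_N=\tfrac12\abs{\Gamma^{-1/2}(y-G_N)}^2 .
\end{equation}

\begin{theorem}[Convergence for random forward models]
\label{thm:forward}
For the potentials \eqref{eq:quadratic} and every $2\le p<\infty$,
\[
\ES\vee\EM\le\sqrt{p/2}\ Z^{-1/p}\,\norm{\Gamma^{-1/2}(G-G_N)}_{p,p}.
\]
\end{theorem}

Theorem~3.9 of \citet{LST2018} requires exponential moments of $\Phi$ or $\Phi_N$ and at least four moments of $G-G_N$.
Here two moments of $G-G_N$ suffice, and nothing else is assumed.
The case $p=2$ reflects the global Lipschitz continuity of $x\mapsto e^{-x^2/4}$, which is also used by \citet{RULT2026}.
The choice $p=2\vee2\log(1/Z)$ gives a constant that grows only like $\sqrt{\log(1/Z)}$.

\section{Application: randomised misfit models}
\label{sec:misfit}

With $\Phi$ as in \eqref{eq:quadratic}, the randomised misfit studied by \citet{LMBN2017} is
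\begin{equation}
\label{eq:sketch}
\Phi_N(u)=\frac1{2N}\sum_{i=1}^N\bigl\langle\sigma^{(i)},\Gamma^{-1/2}(y-G(u))\bigr\rangle^2 ,
\end{equation}
where the $\sigma^{(i)}$ are independent copies of a vector $\sigma\in\R^J$ with independent entries of mean zero and variance one.
For bounded sparse entries and $\Phi\in L^2(\mu_0)$, \citet[Proposition~4.1]{LST2018} obtained $\ES\le CN^{-1/2}$, with a constant that contains the factors $J^{3/2}$ and $Z^{-2}$.
Their Remark~4.2 asks whether convergence holds for Gaussian entries.
It does, and only the fourth moments of the entries matter.

\begin{theorem}
\label{thm:sketch}
Let $\Phi\ge0$, let $\Lambda\defeq\log(1/Z)$, and let $\Phi_N=N^{-1}\sum_{i=1}^N\phi_i$, where the $\phi_i$ are independent, identically distributed, jointly measurable, non-negative random functions.
Suppose that, for some $\kappa\ge1$ and all $u$,
\[
\EN[\phi_i(u)]=\Phi(u),\qquad \EN[\phi_i(u)^2]\le\kappa\,\Phi(u)^2 .
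\]
Then, for every prior and every $N$,
\begin{equation}
\label{eq:sketch_bounds}
\ES\le\sqrt{\frac{2\kappa}{N}}\,(\Lambda+2),\qquad \EM\le\frac{\kappa}{N}(\Lambda+4)^2 .
\end{equation}
Conversely, there is a universal $c>0$ with the following property.
For each $\Lambda\ge1$ there are two problems with evidence $e^{-\Lambda}$ for which \eqref{eq:sketch} with Gaussian $\sigma$ satisfies, for all $N$,
\[
\ES\ge c\,\bigl(1\wedge\Lambda N^{-1/2}\bigr)\qquad\text{and}\qquad\EM\ge c\,\bigl(1\wedge\Lambda^2N^{-1}\bigr),\quad\text{respectively.}
\]
\end{theorem}

Since $\EE\langle\sigma,r\rangle^4=3\abs r^4+\sum_j(\EE\sigma_j^4-3)r_j^4$ for $r\in\R^J$, the theorem applies to \eqref{eq:sketch} with $\kappa=3\vee\max_j\EE\sigma_j^4$.
Thus $\kappa=3$ for Gaussian entries, and $\kappa=3\vee s$ for sparse entries with values in $\{0,\pm\sqrt s\}$.
The prior, the forward model, the noise level and the dimension $J$ enter only through $\Lambda$.
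In the worst case, the number of Gaussian projections needed for a fixed small error is of order $\Lambda^2$.

For marginal posteriors built from Monte Carlo estimates of a loss, a rate $N^{-1}$ in distances of total variation type was obtained by \citet{FKD2024} and \citet{LLN2026}.
The latter authors also find a quadratic dependence on the inverse temperature, under an analyticity assumption on the cumulant generating function of the error.
The bounds \eqref{eq:sketch_bounds} hold in the Hellinger distance, cover the sample posterior, and use only two moments of $\phi_i$.

\section{Application: probabilistic integration of dynamical systems}
\label{sec:ode}

Suppose that $G(u)$ consists of the values at $M$ fixed times of the solution $z(\cdot\,;u)$ of an initial value problem.
Let $G_N(u)$ consist of the corresponding values of a randomised numerical solution $z_N(\cdot\,;u)$ with $N$ steps.
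The strong convergence theory of \citet{LSS2019} gives conditions under which
\begin{equation}
\label{eq:strong}
\EN\Bigl[\sup_t\abs{z(t;u)-z_N(t;u)}^2\Bigr]^{1/2}\le B(u)N^{-s}
\end{equation}
for some order $s>0$.
Since $\abs{G-G_N}\le\sqrt M\sup_t\abs{z-z_N}$, Theorem~\ref{thm:forward} with $p=2$ has the following consequence.

\begin{corollary}
If \eqref{eq:strong} holds for $\mu_0$-almost every $u$, then $\ES\vee\EM\le\sqrt{M/Z}\,\norm{\Gamma^{-1/2}}_{\textup{op}}\norm{B}_2\,N^{-s}$.
\end{corollary}

In comparison, Theorem~5.6 of \citet{LST2018} assumes a compact finite-dimensional parameter space and bounds on all moments of the noise in the integrator.

\section{Concluding remarks}

The three kinds of hypothesis in \citet{LST2018} turn out to have different roles.
The hypothesis on the negative tails determines which error norms can be used.
The hypothesis on the approximate normalisation constant is never needed.
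A hypothesis on the positive tail is needed only for the marginal posterior with $a'\le p<2a'$, and \eqref{eq:T} gives its exact form.

Two limitations should be noted.
Our necessity statements concern bounds that hold for all admissible surrogates, and a particular family can do much better, as Theorem~\ref{thm:sketch} shows.
Also, for $\gamma\le\frac12$ we have determined the best constant in the worst case over problems with a given ratio $K/Z$.
For an individual problem in that range, we have determined it only when $\alpha\le\beta$, and only up to a factor of order $\log R$.

\section*{Appendix: Proofs of Results}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We write $\delta(u)\defeq\norm{\Delta(\cdot,u)}_{L^p(\nu_N)}$ and $\varepsilon\defeq\norm{\delta}_q=\norm{\Delta}_{p,q}$.
In upper bounds we may assume that $0<\varepsilon<\infty$.
Adding $\log K$ to both potentials leaves the posteriors, $\Delta$, $R$, $\Psi$ and $\Psi_N$ unchanged, provided that $K$ is replaced by $1$.
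We may therefore normalise so that $K=1$ and $Z=1/R$ whenever this is convenient.

The lower bounds use the following estimate.
If $w\ge0$, $\mu(w>0)\le\frac12$, $\EE_\mu[w]\le1$, and $\tilde\mu$ is the probability measure proportional to $(1+w)\mu$, then
\begin{equation}
\label{eq:lower}
\dhh(\mu,\tilde\mu)^2\ge\tfrac1{50}\,\EE_\mu[w\wedge w^2].
\end{equation}
To see this, put $g=\sqrt{1+w}$. Since $1-x\ge(1-x^2)/2$,
\[
\dhh(\mu,\tilde\mu)^2=1-\frac{\EE_\mu[g]}{\EE_\mu[g^2]^{1/2}}\ge\frac{\operatorname{Var}_\mu(g)}{2\,\EE_\mu[g^2]}\ge\frac14\operatorname{Var}_\mu(g).
\]
By the Cauchy--Schwarz inequality, $\EE_\mu[g-1]^2\le\frac12\EE_\mu[(g-1)^2]$, so $\operatorname{Var}_\mu(g)\ge\frac12\EE_\mu[(g-1)^2]$.
Finally, $(g-1)^2=w^2/(g+1)^2\ge(w\wedge w^2)/(1+\sqrt2)^2$.

\begin{proof}[Proof of Lemma~\ref{lem:sech}]
Put $f=e^{-V/2}$, $g=e^{-W/2}$ and $s=\abs{V-W}/2$, and let $\norm{\cdot}$ be the norm of $L^2(\lambda)$.
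After adding the same constant to $V$ and $W$, we may assume that $\norm{f\vee g}=1$, so that $\pi=(f\vee g)^2\lambda$.
Since $\abs{f-g}=(f\vee g)(1-e^{-s})$,
\[
x\defeq\norm{f-g}=\norm{1-e^{-s}}_{L^2(\pi)}<1 .
\]
From $f+g=2(f\vee g)-\abs{f-g}$ we get $\norm{f+g}\ge2-x$. Hence
\[
1-\dhh(\lambda_V,\lambda_W)^2=\frac{\langle f,g\rangle}{\norm f\norm g}
\ge\frac{2\langle f,g\rangle}{\norm f^2+\norm g^2}
=\frac{\norm{f+g}^2-x^2}{\norm{f+g}^2+x^2}
\ge\frac{2(1-x)}{1+(1-x)^2}.
\]
The last expression equals $1-x^2/(1+(1-x)^2)\ge1-x^2$, which proves \eqref{eq:truncated}.

The function $v\mapsto(1-e^{-\sqrt v})^2$ is concave, because its derivative $e^{-\sqrt v}(1-e^{-\sqrt v})/\sqrt v$ decreases.
Jensen's inequality applied to $s^2$ gives $1-x\ge e^{-\bar s}$, where $\bar s=\norm{s}_{L^2(\pi)}$.
As $z\mapsto2z/(1+z^2)$ increases on $[0,1]$, we obtain $1-\dhh^2\ge\sech\bar s\ge e^{-\bar s^2/2}\ge1-\bar s^2/2$.
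This is \eqref{eq:sech}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be either $\abs\Delta/\sqrt8$ or $1-e^{-\abs\Delta/2}$. We claim that, for $2\le n<\infty$,
\begin{equation}
\label{eq:master}
(\ES\vee\EM)^n\le Z^{-1}\norm{(L\vee L_N)F^n}_{1,1}.
\end{equation}
For almost every $\omega$, apply Lemma~\ref{lem:sech} with $\lambda=\mu_0$, $V=\Phi$ and $W=\Phi_N(\omega,\cdot)$.
The normalisation constant of $\pi$ is at least $Z$, so
\[
\dhh(\mu,\muS)^n\le\EE_\pi[F^2]^{n/2}\le\EE_\pi[F^n]\le Z^{-1}\EE_{\mu_0}[(L\vee L_N)F^n].
\]
Integrating over $\omega$ and using Jensen's inequality proves the claim for $\ES$.
For $\EM$ we use the extended space of the pseudo-marginal method \citep{AR2009}.
The same argument with $\lambda=\nu_N\otimes\mu_0$ bounds $\dhh(\lambda_\Phi,\lambda_{\Phi_N})^n$ by the right-hand side of \eqref{eq:master}, and the marginals of these two measures on $\UU$ are $\mu$ and $\muM$.

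If $0<n<\infty$ and $n\gamma\le1$, then $na'\le p$ and $nb'\le q$.
H\"older's inequality in each variable gives
\begin{equation}
\label{eq:holder}
Z^{-1}\norm{(L\vee L_N)\abs\Delta^n}_{1,1}\le R\,\norm{\Delta}_{na',nb'}^n\le R\,\varepsilon^n .
\end{equation}
For (a), combine \eqref{eq:master} and \eqref{eq:holder} with $F=\abs\Delta/\sqrt8$ and $n=1/\gamma$, or let $n\to\infty$ if $\gamma=0$.
For (b), use \eqref{eq:master} with $n=2$ and $F=1-e^{-\abs\Delta/2}$.
Since $F^2\le(1\wedge\frac12\abs\Delta)^2\le(\frac12\abs\Delta)^{1/\gamma}$, the result follows from \eqref{eq:holder} with $n=1/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
If $\mu_0(A)>0$, then, as $\mu_0$ is atomless, there is a measurable $\xi\colon A\to[0,1)$ that is uniformly distributed under $\mu_0(\,\cdot\mid A)$.
For $\tau\in(0,1]$ let
\[
E_\omega\defeq\{u\in A:\ (\xi(u)+\omega)\bmod1<\tau\}.
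\]
Then $\mu_0(E_\omega)=\tau\mu_0(A)$ for every $\omega$, and each $u\in A$ belongs to $E_\omega$ with probability $\tau$.

\emph{Part (a).}
Normalise so that $K=1$. Then $Z\le\norm L_b\le\frac12$, and so $\mu_0(L\le1)\ge\frac12$.
Choose $A\subseteq\{L\le1\}$ with $0<\mu(A)\le\frac12$ and $\sup_AL\le2\inf_AL$.
It follows that $\frac12\tau\mu(A)\le\mu(E_\omega)\le\tau$.

Suppose that $\alpha>\frac12$, so that $p<\infty$.
Take $L_N=L(1+w)$ with $w=\frac12\tau^{-1/a}\one_{E_\omega}$.
This is admissible because $\norm{Lw}_{a,b}\le\frac12$.
We have $\EE_\mu[w]\le1$ and $w\wedge w^2\ge w/2$, so \eqref{eq:lower} applies for each $\omega$ and gives
\[
(\ES)^2\gtrsim\mu(A)\tau^{1/a'},\qquad\text{while}\qquad\varepsilon\le\tau^{1/p}\log(1+1/\tau).
\]
As $\tau\to0$, we get $\varepsilon\to0$ and $\ES/\varepsilon^s\to\infty$ for every $s>p/(2a')=1/(2\alpha)$.
If $\beta>\frac12$, take instead $w=\frac12\tau^{-1/b}\one_{E_0}$.
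The same computation applies with $(b,q)$ in place of $(a,p)$, and now $\ES=\EM$ because $w$ is deterministic.

\emph{Part (b).}
Again let $K=1$, and put $B=\{L\ge Z/2\}$.
Then $Z/2\le\int_BL\,\rd\mu_0\le\frac12\mu_0(B)^{1/b'}$, so there is $E\subseteq B$ with $\mu_0(E)=v\defeq Z^{b'}$.
H\"older's inequality gives $\mu(E)\le\frac12$.
The deterministic likelihood $L_N=L+\frac12v^{-1/b}\one_E$ is admissible and has $Z_N=\frac32Z$.
The posterior mass of $\UU\setminus E$ therefore drops by $\frac13\mu(\UU\setminus E)\ge\frac16$, whence $\ES=\EM\ge1/(6\sqrt2)\ge\frac19$.
On $E$ we have $L_N/L\le1+v^{-1/b}/Z=1+R^{b'}$, and so $\varepsilon\le R^{-\beta}\log(1+R^{b'})$.

\emph{Part (c), $\alpha\le\beta$.}
The upper bound is Theorem~\ref{thm:main}.
Choose $A$ with $\mu_0(A)=v$, where $v^{-1/b'}<R$.
Let $\Phi=0$ on $A$ and $\Phi=T$ elsewhere.
Let $\Delta=\pm h$ on two halves of $A$ of equal measure, and $\Delta=0$ elsewhere.
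For small $h>0$ and large $T$, \eqref{eq:admissible} holds with $K=RZ$.
We have $\varepsilon=hv^{1/q}$, and as $T\to\infty$ the squared Hellinger error tends to
\[
1-\cosh(h/2)/\sqrt{\cosh h}=h^2/8+O(h^4).
\]
Hence $C^*(R)\ge v^{-1/q}/\sqrt8$.
If $q=\infty$, take $v=1$.
Otherwise $b'<\infty$, and we let $v\downarrow R^{-b'}$.

\emph{Part (c), $\beta<\alpha$.}
Here $a',p<\infty$.
For the lower bound, take $\Phi=0$, $\mu_0(A)=\frac12$, $\tau=(R-1)^{-a'}$ and $L_N=1+\tau^{-1}\one_{E_\omega}$.
Then $\norm{L_N}_{a,b}\le R$ and $\bar L_N=1+\one_A$.
By \eqref{eq:lower} both errors are at least $\frac1{10}$, while $\varepsilon\le(R-1)^{-\alpha}\log(1+R^{a'})$.

For the upper bound, let $n=1/\alpha\ge2$ and $c=(1-n\beta)/2>0$.
Distinguishing whether or not $\abs\Delta>c\log R$, we see that $F=1-e^{-\abs\Delta/2}$ satisfies
\[
(L\vee L_N)F^n\le(c\log R)^{-n}(L\vee L_N)\abs\Delta^n+R^cL\abs\Delta^n .
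\]
Since $n\le p$, we have $\EN\abs\Delta^n\le\delta^n$.
Moreover $\norm\delta_{L^n(\mu)}\le\norm\delta_{L^{1/\beta}(\mu)}\le R^\beta\varepsilon$, by H\"older's inequality if $\beta>0$ and trivially if $\beta=0$.
Thus \eqref{eq:master} and \eqref{eq:holder} yield
\[
(\ES\vee\EM)^n\le\bigl((c\log R)^{-n}R+R^{1-c}\bigr)\varepsilon^n\lesssim R(\log R)^{-n}\varepsilon^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginal}(a)]
Note that $p<\infty$, and normalise so that $K=1$.
We have $\Psi_N\le\Psi$.
All the expressions in \eqref{eq:T} except the third are monotone in $\Psi$.
For the third, $x^{-2}e^x\le(4/e)z^{-2}e^z$ whenever $1\le x\le z$.
Hence $\TT(\Psi_N)\le2\TT(\Psi)$.
In the rest of this proof, $m$ is the tail of $\Psi_N$ and $\TT\defeq\TT(\Psi_N)$.
We may assume that $\TT<\infty$, and in every case $\TT\ge1$.

\emph{Step 1: a pointwise bound.}
Put
\[
\ell\defeq L\vee\bar L_N,\qquad k\defeq\norm{L\vee L_N}_{L^a(\nu_N)}\vee m(\Psi_N)^{-1/(2b)} .
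\]
Since $\mu_0(m(\Psi_N)\le s)\le s$ for $s\ge0$, we have $m(\Psi_N)>0$ almost everywhere and $\EE_{\mu_0}[m(\Psi_N)^{-1/2}]\le2$.
Thus $\norm k_b\le3$, and clearly $k\ge1\vee\ell$.
Points with $\delta=0$ have $\bar L_N=L$ and are omitted from the integrals below.
At the other points define
\[
\theta\defeq1+\tfrac12\log(k/\ell)+(p-1)\log_+(1/\delta)\ge1,\qquad X\defeq(k/\ell)(\delta/\theta)^{1/\alpha}.
\]
As $L_N=Le^\Delta$,
\[
\abs{L_N-L}\le eL\abs\Delta+e^\theta L\,\one_{\{\Delta>1\}}+L_N\one_{\{\Delta>\theta\}} .
\]
Markov's inequality gives $\nu_N(\Delta>1)\le\delta\wedge\delta^p$, so each of the first two terms has expectation at most $e\sqrt{k\ell}\,\delta$.
By the H\"older and Markov inequalities, the third has expectation at most $k(\delta/\theta)^{p/a'}=\ell X$.
Since also $\abs{\bar L_N-L}\le\ell$, we conclude that $\abs{\bar L_N-L}\le2e\sqrt{k\ell}\,\delta+\ell(1\wedge X)$.
Now \eqref{eq:truncated} gives
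\[
Z(\EM)^2\le\int\frac{\abs{\bar L_N-L}^2}{\ell}\,\rd\mu_0\lesssim\int\bigl(k\delta^2+\ell(1\wedge X)^2\bigr)\,\rd\mu_0 .
\]

\emph{Step 2: reduction to the set $\{\ell\le1\}$.}
Let $D\defeq k^\alpha\delta$.
Since $\alpha/b+1/q=(1-\rho)/2$, we have $\norm D_2\le\norm D_{2/(1-\rho)}\le3\varepsilon$.
Also $k\delta^2\le D^2$ everywhere, and $\ell(1\wedge X)^2\le\ell X^{2\alpha}\le D^2$ on $\{\ell>1\}$.
It remains to prove that
\begin{equation}
\label{eq:goal}
I(\UU)\lesssim\TT\varepsilon^2,\qquad\text{where }I(B)\defeq\int_{B\cap\{\ell\le1\}}\ell(1\wedge X)^2\,\rd\mu_0 .
\end{equation}
On $\{\ell\le1\}$ we have $1/\ell=e^{\Psi_N-1}$, and therefore
\begin{equation}
\label{eq:theta}
\theta\ge\tfrac14\bigl(\Psi_N+b^{-1}\log(1/m(\Psi_N))\bigr)+(p-1)\log_+(1/\delta).
\end{equation}
Let $1\le\alpha n\le2$, and suppose that $\rho_n\defeq1-n(1-\rho)/2\ge0$.
Using $(1\wedge X)^2\le X^{\alpha n}$ and H\"older's inequality,
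\begin{equation}
\label{eq:In}
I(B)\le(3\varepsilon)^n\bignorm{\theta^{-n}e^{(\alpha n-1)\Psi_N}\one_{B\cap\{\ell\le1\}}}_{1/\rho_n}.
\end{equation}
The value $n=2$ is always allowed, and $\rho_2=\rho$.
Together with \eqref{eq:theta}, it proves \eqref{eq:goal} in the third and fourth cases of \eqref{eq:T}.

\emph{Step 3: the case $\rho>0$, $\alpha<1$.}
There is $s>0$, depending only on the exponents, for which both values $n=2\pm s$ are allowed in \eqref{eq:In}.
For integers $j\ge1$, the set $B_j=\{j\le\Psi_N<j+1\}$ has measure at most $m_j\defeq(\TT j^2e^{-(2\alpha-1)j})^{1/\rho}$.
By \eqref{eq:theta} and \eqref{eq:In},
\[
I(B_j)\lesssim\varepsilon^nj^{-n}e^{(\alpha n-1)j}m_j^{\rho_n}=\TT\varepsilon^2(\varepsilon/\eta_j)^{n-2},
\qquad\eta_j\defeq je^{-\alpha j}m_j^{(1-\rho)/2}.
\]
Hence $I(\UU)\lesssim\TT\varepsilon^2\sum_j\min\{\varepsilon/\eta_j,\eta_j/\varepsilon\}^s$.
The ratio $\eta_{j+1}/\eta_j$ depends only on $j$ and the exponents, and converges to a limit smaller than $1$.
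Apart from a bounded number of terms, each at most $1$, the sum is thus dominated by two geometric series, uniformly in $\varepsilon$ and $\TT$.
This proves \eqref{eq:goal}.

\emph{Step 4: the case $\rho>0$, $\alpha=1$, $p>1$.}
Put $T_0=\frac\rho2\log_+(1/\varepsilon)$ and $T_1=1+2\log_+(1/\varepsilon)$.
On $B'=\{\Psi_N>T_1\}$ use \eqref{eq:In} with $n=1$.
Since $\rho_1\ge\rho$ and $e^{-T_1/2}\le\varepsilon$,
\[
I(B')\le3\varepsilon\,m(T_1)^\rho\le3\varepsilon\,\TT\,T_1^2e^{-T_1}\lesssim\TT\varepsilon^2 .
\]
The set $B''=\{\Psi_N\le T_0,\ \delta>\sqrt\varepsilon\}$ is empty unless $\varepsilon<1$.
In that case it has measure at most $\sqrt\varepsilon$, and \eqref{eq:In} with $n=2$ gives $I(B'')\le9\varepsilon^2e^{T_0}\varepsilon^{\rho/2}=9\varepsilon^2$.
At each remaining point of $\{\ell\le1\}$ we have $\Psi_N\le T_1$, and either $\Psi_N>T_0$ or $\delta\le\sqrt\varepsilon$.
In both cases $\theta\gtrsim T_1$, by \eqref{eq:theta} and $p>1$.
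By \eqref{eq:In} with $n=2$, these points contribute $\lesssim\varepsilon^2T_1^{-2}\norm{e^{\Psi_N\wedge T_1}}_{1/\rho}\le\TT\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginal}(b)]
The upper bound follows from part~(a).
Normalise so that $K=1$ and $\Psi=1+\Phi_+$, let $m$ be the tail of $\Psi$, and put $Q\defeq Z(\CM)^2$.
As before, $p<\infty$ and $\mu_0(\Phi\ge0)\ge\frac12$.
Increasing $a$ shrinks the admissible class, so the case $a=1$ follows from any case with $p<a'<\infty$.
We therefore assume that $a>1$.

\emph{Step 1: test perturbations.}
Let $k>0$ and $0<x\le1$ be measurable functions on a set $B$ of positive measure, with $\norm{k\one_B}_b\le\frac12$ and $kx\le L$.
Split $B$ into two parts of equal $\mu$-measure, and let $B'$ be one that carries at least half of $\int_Bk^2x^2L^{-1}\,\rd\mu_0$.
Define $L_N=L$ off $B'$, and
\[
L_N(\omega,u)\defeq L(u)+k(u)x(u)^{1-a'}\one_{\{\omega<x(u)^{a'}\}}\qquad\text{for }u\in B'.
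\]
On $B'$ we have $\norm{L_N-L}_{L^a(\nu_N)}=k$, so $L_N$ is admissible.
Also $\bar L_N=L+kx$ and $\delta=x^\alpha\log(1+kx^{1-a'}/L)$ there.
Applying \eqref{eq:lower} with $w=kxL^{-1}\one_{B'}\le1$ yields
\begin{equation}
\label{eq:test}
Q\ge\frac1{100}\,\frac{\int_Bk^2x^2L^{-1}\,\rd\mu_0}{\bignorm{x^\alpha\log(1+kx^{1-a'}/L)\one_B}_q^2}.
\end{equation}

\emph{Step 2: a single level set.}
For an integer $j\ge1$ let $A_j=\{j-1\le\Phi<j\}$, and let $B\subseteq A_j$ have measure $v>0$.
Take $k=\frac12v^{-1/b}$ and $x=\tau e^{-j}v^{1/b}$, where $0<\tau\le1$.
Then $kx=\frac12\tau e^{-j}\le L$, so the logarithm in \eqref{eq:test} is at most $\log(1+x^{-a'})$.
Consequently
\begin{equation}
\label{eq:single}
Q\gtrsim\frac{\tau^{2-2\alpha}\,v^\rho\,e^{(2\alpha-1)j}}{\bigl(j+b^{-1}\log(1/v)+\log(1/\tau)\bigr)^2}.
\end{equation}
Some $A_j$ has positive measure.
Letting $\tau\to0$ if $\alpha>1$, or $v\to0$ if $\rho<0$, shows that $Q=\infty$ in these cases.

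From now on let $\alpha\le1$ and $\rho\ge0$.
If $t\ge1$ and $m(t)>0$, then $\bigcup_{j\ge\lfloor t\rfloor}A_j$ has measure at least $m(t)/2$.
Hence, for some $i\ge0$, the set $A_{\lfloor t\rfloor+i}$ has a subset of measure $v=m(t)/(2(i+1)(i+2))$.
Use this subset in \eqref{eq:single} with $\tau=1$.
Since $\inf_{i\ge0}e^{(2\alpha-1)i}(i+2)^{-2\rho-2}>0$, we obtain
\[
Q\gtrsim\frac{m(t)^\rho\,e^{(2\alpha-1)t}}{\bigl(t+b^{-1}\log(1/m(t))\bigr)^2}.
\]
This proves the result for $\rho=0$, and the choice $t=1$ shows that $Q\gtrsim1$ in all cases.
For $\rho>0$ we deduce that
\begin{equation}
\label{eq:weak}
Q\gtrsim t^{-2}e^{(2\alpha-1)t}m(t)^\rho\qquad\text{for all }t\ge1,
\end{equation}
because either the right-hand side is at most $1$, or $\log(1/m(t))\le t/\rho$.
This proves the result for $\rho>0$ and $\alpha<1$.

\emph{Step 3: many level sets.}
Let $\alpha=1$ and $r\defeq1/\rho<\infty$.
Fix $T\ge1$ and $B=\{0\le\Phi\le T-1\}$.
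Put $H=\Psi$ if $p=1$, and $H=T$ if $p>1$.
We claim that
\begin{equation}
\label{eq:many}
Q\gtrsim W\defeq\norm{H^{-2}e^\Psi\one_B}_r .
\end{equation}
Since $Q\gtrsim1$, we may assume that $1\le W\le e^T$.
On $B$ let $g=(H^{-2}e^\Psi/W)^r$, so that $\int_Bg\,\rd\mu_0=1$ and $e^{-3rT}\le g\le e^{r\Psi}$.
Choose
\[
k=\tfrac12g^{1/b},\qquad x=\tau g^{1/q}/H,\qquad\tau=e^{-(2r+1)T}.
\]
Then $\norm{k\one_B}_b=\frac12$, $x\le1$ and $kx\le e^{-T}\le L$.
As $2/b+2/q=1-\rho$ and $1/L=e^{\Psi-1}$ on $B$, the integral in \eqref{eq:test} equals $\tau^2W/(4e)$.
Next, $k/L\le e^{(r+1)\Psi}$ and $\log(1/x)\lesssim T$.
Since $a'=p$, the factor $x^{1-a'}$ equals $1$ when $p=1$.
In both cases the logarithm in \eqref{eq:test} is therefore $\lesssim H$, and the denominator is $\lesssim\tau^2\norm{g^{1/q}\one_B}_q^2=\tau^2$.
This proves \eqref{eq:many}.

On $\{\Phi<0\}$ we have $\Psi=1$.
If $p=1$, letting $T\to\infty$ in \eqref{eq:many} therefore gives $\TT(\Psi)\lesssim1+Q\lesssim Q$.
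If $p>1$, then \eqref{eq:weak} and \eqref{eq:many} give, for every $T\ge1$,
\[
T^{-2}\norm{e^{\Psi\wedge T}}_r\le e+W+T^{-2}e^Tm(T)^\rho\lesssim Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Let $\zeta=\abs{\Gamma^{-1/2}(G-G_N)}$ and $r=\sqrt{2(\Phi\wedge\Phi_N)}$.
Then $L\vee L_N=e^{-r^2/2}$, and the triangle inequality gives $\abs\Delta\le r\zeta+\zeta^2/2$.
Since $1-e^{-x-z}\le x+\sqrt z$ for $x,z\ge0$, the function $F=1-e^{-\abs\Delta/2}$ is at most $\frac12(r+1)\zeta$.
Consequently
\[
(L\vee L_N)^{1/p}F\le\tfrac12(r+1)e^{-r^2/(2p)}\zeta\le\tfrac12\bigl(\sqrt{p/e}+1\bigr)\zeta\le\sqrt{p/2}\,\zeta .
\]
Now apply \eqref{eq:master} with $n=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
\emph{Upper bounds.}
By \eqref{eq:truncated}, $Z(\ES)^2\le\EE_{\mu_0}[h^{\textup S}]$ and $Z(\EM)^2\le\EE_{\mu_0}[h^{\textup M}]$, where
\[
h^{\textup S}\defeq\EN\bigl[(L^{1/2}-L_N^{1/2})^2\bigr],\qquad h^{\textup M}\defeq(L^{1/2}-\bar L_N^{1/2})^2 .
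\]
Both functions vanish where $\Phi=0$.
Fix $u$ with $\Phi(u)>0$, and put $n=N/\kappa$ and $v=\Phi(u)^2/n$.
Then $\EN[\Delta]=0$ and $\EN[\Delta^2]\le v$.
As in \citet{Maurer2003}, independence and the inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$ give, for $t\ge0$,
\begin{equation}
\label{eq:mgf}
\EN[e^{t\Delta}]\le e^{t\Phi}\Bigl(1-\frac{t\Phi}N+\frac{\kappa t^2\Phi^2}{2N^2}\Bigr)^N\le e^{t^2v/2}.
\end{equation}

Suppose that $v>1$, so that $L\le e^{-\sqrt n}$.
With $t=v^{-1/2}<1$ we have $\bar L_N\le\EN[e^{-t\Phi_N}]\le e^{1/2-\sqrt n}$.
Hence both $h^{\textup S}$ and $h^{\textup M}$ are at most $L+\bar L_N\le3e^{-\sqrt n}$.

Suppose that $v\le1$.
For $z\ge0$ we have $z^2e^z\le4e^{-2}v\,e^{2z/\sqrt v}$, so \eqref{eq:mgf} gives $\EN[\Delta_+^2e^\Delta]\le4v$.
Also $1\le\EN[e^\Delta]\le e^{v/2}$.
Therefore
\[
h^{\textup S}\le\tfrac14L\,\EN[e^{\Delta_+}\Delta^2]\le\tfrac54Lv,\qquad
h^{\textup M}\le L(e^{v/4}-1)^2\le\tfrac19Lv^2 .
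\]
Integrating over $u$,
\[
(\ES)^2\le\frac{5\,\EE_\mu[\Phi^2]}{4n}+3e^{\Lambda-\sqrt n},\qquad
(\EM)^2\le\frac{\EE_\mu[\Phi^4]}{9n^2}+3e^{\Lambda-\sqrt n}.
\]
Take $j=2$ for the sample posterior and $j=4$ for the marginal posterior.
Since $\mu(\Phi>\Lambda+t)\le e^{-t}$, we have $\EE_\mu[\Phi^j]^{1/j}\le\Lambda+(j!)^{1/j}\le\Lambda+j$.
If $\sqrt n<\Lambda+j$, then the relevant bound in \eqref{eq:sketch_bounds} exceeds $1$ and there is nothing to prove.
Otherwise, as $z^je^{-z}$ decreases for $z\ge j$, we have $e^{\Lambda-\sqrt n}\le e^{-j}(\Lambda+j)^jn^{-j/2}$.
Now \eqref{eq:sketch_bounds} follows from $\frac54+3e^{-2}<2$ and $\frac19+3e^{-4}<1$.

\emph{Lower bounds.}
Let $\UU=\{1,2\}$, $J=2$, $\Gamma=I$ and $y=0$.
In both examples $\mu$ is uniform.
A measure on $\UU$ with log-odds $W$ is at Hellinger distance at least $\tanh(\abs W/2)/\sqrt8$ from $\mu$, and this is at least a universal multiple of $1\wedge\abs W$.

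For $\ES$, take the uniform prior, $G(1)=(\sqrt{2\Lambda},0)$ and $G(2)=(0,\sqrt{2\Lambda})$.
Then $Z=e^{-\Lambda}$, and $\muS$ has log-odds
\[
W=\frac\Lambda N\sum_{i=1}^N\bigl((\sigma_1^{(i)})^2-(\sigma_2^{(i)})^2\bigr).
\]
Each summand has mean $0$, variance $4$ and fourth moment $144$.
Hence $\EE[W^2]=4\Lambda^2/N$ and $\EE[W^4]\le9\,\EE[W^2]^2$.
By the Paley--Zygmund inequality, $\abs W\ge\Lambda/\sqrt N$ with probability at least $\frac1{16}$.

For $\EM$, put $x=\log(2e^\Lambda-1)\ge\Lambda$, and take $G(1)=0$, $G(2)=(\sqrt{2x},0)$ and $\mu_0(\{1\})=1/(1+e^x)$.
Then $Z=2/(1+e^x)=e^{-\Lambda}$, $\bar L_N(1)=1$ and $\bar L_N(2)=(1+2x/N)^{-N/2}$.
Since $z-\log(1+z)\ge z^2/(2+2z)$ for $z\ge0$, the log-odds of $\muM$ satisfy
\[
W=x-\frac N2\log\Bigl(1+\frac{2x}N\Bigr)\ge\frac{x^2}{N+2x}\ge\frac13\Bigl(1\wedge\frac{\Lambda^2}N\Bigr).\qedhere
\]
\end{proof}

\end{document}
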